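\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Msym}{M_h^{\rm sym}}
\newcommand{\hc}{h_{\rm c}}

\begin{document}

\title[The Alt--Caffarelli problem for elastic graphs]{Symmetry and uniqueness in the Alt--Caffarelli problem for elastic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Alt--Caffarelli problem; elastic energy; symmetry; shooting method; time map.}
\subjclass[2020]{35R35; 34B15; 49Q10; 53A04}

\begin{abstract}
We minimize the elastic energy of a graph plus $\theta$ times the measure of its positivity set, both ends being fixed at height $h$.
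For all $\theta,h>0$, and with no symmetry imposed on the competitors, we prove that (i) every critical point is symmetric and (ii) there is at most one non-constant minimizer, and we find (iii) the exact height above which this minimizer ceases to exist.
This answers questions raised by M.~M\"uller.
As an application, we obtain the sharp asymptotics of the critical height for small and for large $\theta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The elastic energy of the graph of $u:[0,1]\to\R$ is the integral of its squared curvature with respect to arclength, that is,
\[
\W(u):=\int_0^1\frac{u''(x)^2}{(1+u'(x)^2)^{\frac52}}\,dx .
\]
Given $\theta>0$, we add a term of Alt--Caffarelli type \cite{AC} and set
\[
\E_\theta(u):=\W(u)+\theta\,|\{u>0\}|,
\]
where $|\{u>0\}|$ is the Lebesgue measure of $\{x\in(0,1)\mid u(x)>0\}$.

Fourth order free boundary problems of this kind, together with their mechanical meaning, were discussed by Dipierro, Karakhanyan and Valdinoci \cite{DKV}; see also \cite{GM,Mu22} for the biharmonic case.
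Our subject is the problem
\begin{equation}\label{M}\tag{M}
\min_{u\in M_h}\E_\theta(u),\qquad M_h:=\{u\in H^2(0,1)\mid u(0)=u(1)=h\},
\end{equation}
where $h>0$.
We call $u$ \emph{symmetric} if $u(x)=u(1-x)$, and we write $\Msym$ for the set of symmetric elements of $M_h$.
The functional $\E_\theta$ is neither convex nor coercive.
The loss of compactness is governed by the constant
\[
c_0:=\int_\R\frac{dp}{(1+p^2)^{\frac54}}=2.39628\ldots .
\]

The best known results are those of M\"uller \cite{Mu26}, who minimizes in $\Msym$.
He proves that a minimizer exists if $\theta<c_0^2$ or if $h$ is small.
For $\theta>c_0^2$ he shows that there is none once $h$ exceeds an explicit number, which is smaller than $8/(c_0^2\sqrt\theta)$.
He also shows that a non-constant minimizer is strictly convex and consists of three elasticae.
Concerning the full class $M_h$, he notes that Talenti's symmetrization, as used in \cite{Mu21}, applies when $h$ or $\theta$ is small, and that symmetry is open otherwise.
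He further asks for the optimal non-existence height and singles out $\theta=c_0^2$ as not yet understood.
The following questions therefore remain:
\begin{enumerate}
\item[(i)] \textit{Are the solutions of \eqref{M} symmetric for all $\theta$ and $h$?}
\item[(ii)] \textit{For exactly which $\theta$ and $h$ does \eqref{M} have a solution?}
\item[(iii)] \textit{How many solutions are there?}
\end{enumerate}

Our main theorem answers all three. Put
\[
m(\theta,h):=\inf_{M_h}\E_\theta,\qquad m_\theta:=\min\{\theta,c_0^2\}.
\]

\begin{theorem}\label{thm:1}
For all $\theta,h>0$ we have $m(\theta,h)=\inf_{\Msym}\E_\theta$.
For every $\theta>0$ there is a number $h_*(\theta)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $h<h_*(\theta)$, then $m(\theta,h)<m_\theta$. Problem \eqref{M} has exactly one solution, and it is not constant.
\item[(ii)] If $h=h_*(\theta)$, then $m(\theta,h)=m_\theta$. Problem \eqref{M} has exactly one non-constant solution. The constant $h$ is a second solution if and only if $\theta\le c_0^2$.
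\item[(iii)] If $h>h_*(\theta)$, then $m(\theta,h)=m_\theta$. For $\theta\le c_0^2$ the constant $h$ is the only solution of \eqref{M}, and for $\theta>c_0^2$ there is no solution.
\end{itemize}
The non-constant solution in {\rm(i)} and {\rm(ii)} is symmetric and strictly convex, and it satisfies $|u'|<2$.
\end{theorem}

The number $h_*(\theta)$ and the minimizer are given by quadratures; see \eqref{eq:hstar} and Proposition~\ref{prop:branch}.
Since the two infima agree, Theorem~\ref{thm:1} also describes all minimizers in $\Msym$, where uniqueness and the sharp threshold are new as well.

The method comes from the obstacle problem for $\W$, which was studied in \cite{DD,Mu19,Miura,Y,DMOY}.
For symmetric graphs above a symmetric cone, Yoshizawa \cite{Y} used the function $G$ of Deckelnick and Grunau \cite{DG} to turn the fourth order equation into a semilinear second order equation for $y=G(u')$.
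He then expressed the boundary conditions by time maps, which are integrals over the slope, and deduced uniqueness and the sharp height from their monotonicity.
(Miura \cite{Miura} obtained this uniqueness by a geometric argument.)
We apply Yoshizawa's idea to \eqref{M}.
Here the equation for $y$ has a coefficient that jumps at two unknown points.
The two halves of the graph have different time maps, and even for symmetric solutions the time map is not monotone.

Three additional observations deal with these difficulties.
First, a suitable combination of the time maps of one half is strictly monotone in $|y'|$, viewed as a function of the slope (Lemma~\ref{lem:identity}). This forces symmetry.
Second, this monotonicity survives a coercive regularization of $\W$, which gives us a symmetric minimizing sequence.
Third, the time map of symmetric solutions increases as long as the boundary slope is at most $2$, and all steeper solutions have too much energy (Propositions~\ref{prop:mono} and \ref{prop:steep}).

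The argument uses only first order information, so it applies to all critical points.
As $\E_\theta$ is not differentiable everywhere, we define them by a one-sided condition.
With $V:=H^2(0,1)\cap H^1_0(0,1)$, the problem is
\begin{equation}\label{P}\tag{P}
\text{find } u\in M_h \text{ such that }\ \liminf_{t\downarrow0}\frac{\E_\theta(u+t\vp)-\E_\theta(u)}{t}\ge0\ \text{ for all }\vp\in V .
\end{equation}
Every local minimizer solves \eqref{P}; the constant $h$ is an example.

\begin{theorem}\label{thm:2}
For all $\theta,h>0$, every solution of \eqref{P} is symmetric and convex.
Moreover, there is a number $\hc(\theta)>h_*(\theta)$ such that \eqref{P} has at least two non-constant solutions if $h<\hc(\theta)$, at least one if $h=\hc(\theta)$, and none if $h>\hc(\theta)$.
\end{theorem}

Thus, in contrast to the obstacle problem in \cite{Y}, uniqueness holds for minimizers but fails for critical points.
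We do not determine the exact number of solutions of \eqref{P} when $h\le\hc(\theta)$.

Section~\ref{sec:2} introduces the regularized energy and recalls two known estimates.
In Section~\ref{sec:3} we locate the free boundary and derive the second order equation.
Section~\ref{sec:4} contains the analysis of the time maps and the proofs of both theorems.
In Section~\ref{sec:5} we apply the results to the dependence of $h_*$ and $\hc$ on $\theta$. In particular, the true order of $h_*(\theta)$ for large $\theta$ is $\theta^{-1}$.

\section{Preliminaries}\label{sec:2}

Following \cite{DG}, we set
\[
g(p):=(1+p^2)^{-\frac54},\qquad G(p):=\int_0^p g(r)\,dr .
\]
Then $G$ is an odd increasing diffeomorphism from $\R$ onto $(-\frac{c_0}{2},\frac{c_0}{2})$, and $\W(u)=\int_0^1|(G(u'))'|^2dx$.

For $\ve\ge0$ we put $g_\ve(p):=g(p)+\ve$, $G_\ve(p):=G(p)+\ve p$ and
\[
\W_\ve(u):=\int_0^1 g_\ve(u')^2(u'')^2\,dx,\qquad
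\E_{\theta,\ve}(u):=\W_\ve(u)+\theta\,|\{u>0\}| .
\]
We denote by $({\rm P}_\ve)$ the problem \eqref{P} with $\E_{\theta,\ve}$ in place of $\E_\theta$, so that $({\rm P}_0)$ is \eqref{P}.
This regularization is chosen because
\begin{equation}\label{eq:weight}
\big(p^{\frac52}g_\ve(p)\big)'=\tfrac52\,p^{\frac32}\big((1+p^2)^{-\frac94}+\ve\big)>0\qquad\text{for }p>0,\ \ve\ge0 .
\end{equation}
The first variation of $\W_\ve$ at $u\in H^2(0,1)$ is
\begin{equation}\label{eq:var}
\W_\ve'(u)(\vp)=2\int_0^1 v\,\big(g_\ve(u')\vp'\big)'\,dx,\qquad v:=(G_\ve(u'))'=g_\ve(u')u'' .
\end{equation}
For $\ve=0$ the function $v$ is known as Euler's substitution, see \cite{DMOY}.

\begin{lemma}\label{lem:lsc}
For $\ve\ge0$ the functional $\E_{\theta,\ve}$ is sequentially weakly lower semicontinuous on $H^2(0,1)$. For $\ve>0$ it attains its infimum on $M_h$.
\end{lemma}

\begin{proof}
If $u_n\rightharpoonup u$ in $H^2$, then $u_n\to u$ in $C^1([0,1])$. Hence $g_\ve(u_n')u_n''\rightharpoonup g_\ve(u')u''$ in $L^2$, and $|\{u>0\}|\le\liminf|\{u_n>0\}|$ by Fatou's lemma.
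This proves the first claim.
The second follows since $\W_\ve(u)\ge\ve^2\|u''\|_{L^2}^2$.
\end{proof}

The next two estimates are taken from \cite{DD,Mu26}. We include their short proofs.

\begin{lemma}\label{lem:known}
{\rm(i)} Every $u\in\Msym$ satisfies $4G(\|u'\|_{L^\infty})^2\le\W(u)$.

{\rm(ii)} For every $q>2h$ we have
\begin{equation}\label{eq:comp}
m(\theta,h)\le\frac{4G(q)^2}{1-2h/q}+\frac{2\theta h}{q}.
\end{equation}
Moreover, $m(\theta,h)\le m_\theta$.
\end{lemma}

\begin{proof}
(i) By symmetry and the Cauchy--Schwarz inequality,
\[
2|G(u'(x))|=|G(u'(1-x))-G(u'(x))|\le\W(u)^{\frac12}.
\]
(ii) Let $a:=h/q$. Define $u\in\Msym$ by requiring that $u'=-q$ on $[0,a]$, that $u'=q$ on $[1-a,1]$, and that $G(u')$ is affine on $[a,1-a]$.
Then $u\le0$ exactly on $[a,1-a]$, and $\E_\theta(u)$ is the right-hand side of \eqref{eq:comp}.
Letting $q\to\infty$ gives $m(\theta,h)\le c_0^2$. The constant $h$ gives $m(\theta,h)\le\theta$.
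\end{proof}

\section{Convexity and the free boundary}\label{sec:3}

Throughout this section $\ve\ge0$ is fixed and $v$ is as in \eqref{eq:var}.
For minimizers of $\E_\theta$ in $\Msym$, the shape described below was found in \cite[Theorem 1.3]{Mu26}.
We need it for all solutions of $({\rm P}_\ve)$, symmetric or not.
The first step is a dual form of the maximum principle for $v$, cf.\ \cite{DD,DMOY}.

\begin{lemma}\label{lem:convex}
Let $u$ be a non-constant solution of $({\rm P}_\ve)$. Then $u$ is convex and $\min u<0$.
In particular, $u$ has exactly two zeros $x_1<x_2$, and
\begin{equation}\label{eq:q}
q_1:=-u'(x_1)>0,\qquad q_2:=u'(x_2)>0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \textit{Convexity.}
For $\rho\in L^2(0,1)$ let $\vp_\rho\in V$ be the solution of $-(g_\ve(u')\vp_\rho')'=\rho$.
It exists because $g_\ve(u')$ is a positive function in $H^1(0,1)$.
By \eqref{eq:var},
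\begin{equation}\label{eq:dual}
\W_\ve'(u)(\vp_\rho)=-2\int_0^1v\rho\,dx .
\end{equation}
Let $\rho\ge0$. Then $g_\ve(u')\vp_\rho'$ is non-increasing, so $\vp_\rho\ge0$.
Hence $\{u-t\vp_\rho>0\}\subset\{u>0\}$ for $t>0$, and $({\rm P}_\ve)$ with $\vp=-\vp_\rho$ gives $\W_\ve'(u)(\vp_\rho)\le0$.
By \eqref{eq:dual} we get $v\ge0$, that is, $u''\ge0$.

\textbf{Step 2.} \textit{The minimum is negative.}
If $\min u>0$, small perturbations do not change $|\{u>0\}|$. Then $\W_\ve'(u)$ vanishes on $V$, and \eqref{eq:dual} gives $v=0$. Thus $u\equiv h$, which is excluded.

Suppose that $\min u=0$, and let $x_1\in(0,1)$ be the smallest zero of $u$. Then $u'(x_1)=0$.
Choose $\vp\in V$ with $\vp\ge0$ and $\vp=1$ near $x_1$.
For each $N>0$ and all small $t>0$ we have $0<u\le t$ on $[x_1-Nt,x_1)$, and therefore
\[
|\{u-t\vp>0\}|\le|\{u>0\}|-Nt .
\]
Now $({\rm P}_\ve)$ gives $-\W_\ve'(u)(\vp)\ge\theta N$ for every $N$, which is impossible.
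So $\min u<0$. The remaining claims follow from convexity and $h>0$.
\end{proof}

\begin{proposition}\label{prop:EL}
Let $u\in M_h$ have exactly two zeros $x_1<x_2$, and assume \eqref{eq:q}.
Then $u$ solves $({\rm P}_\ve)$ if and only if $v\in W^{1,\infty}(0,1)$ and, for some $B\in\R$,
\begin{equation}\label{eq:EL}
2g_\ve(u')\,v'=f:=
\begin{cases}
B+\theta/q_1&\text{in }(0,x_1),\\
B&\text{in }(x_1,x_2),\\
B-\theta/q_2&\text{in }(x_2,1),
\end{cases}
\qquad v(0)=v(1)=0 .
\end{equation}
In this case $u\in C^2([0,1])$ and $u''>0$ in $(0,1)$.
\end{proposition}

\begin{proof}
Let $\vp\in V\subset C^1([0,1])$.
For small $|t|$ the function $u+t\vp$ has exactly two zeros, and by the implicit function theorem they are differentiable in $t$.
Let $f_0$ denote the function $f$ with $B=0$. Then
\[
\theta\,\frac{d}{dt}\Big|_{t=0}|\{u+t\vp>0\}|=\theta\Big(\frac{\vp(x_1)}{q_1}+\frac{\vp(x_2)}{q_2}\Big)=\int_0^1f_0\,\vp'\,dx .
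\]
Hence $({\rm P}_\ve)$ holds if and only if the linear functional
\[
\eta\mapsto\int_0^1\big(2v\,(g_\ve(u')\eta)'+f_0\,\eta\big)\,dx
\]
vanishes on all $\eta\in H^1(0,1)$ with mean zero. This means that it equals $-B\int_0^1\eta\,dx$ for some $B\in\R$.
Writing $\zeta=g_\ve(u')\eta$, we arrive at the equivalent condition
\[
\int_0^1\Big(2v\zeta'+\frac{f}{g_\ve(u')}\,\zeta\Big)dx=0\qquad\text{for all }\zeta\in H^1(0,1),
\]
which is the weak form of \eqref{eq:EL}.

Assume now \eqref{eq:EL}. Since $v$ is continuous, $u\in C^2([0,1])$.
The function $f$ is non-increasing and non-constant, and $\int_0^1f/g_\ve(u')\,dx=0$.
Therefore $f>0$ in $(0,x_1)$ and $f<0$ in $(x_2,1)$.
It follows that $v>0$ in $(0,x_1]\cup[x_2,1)$. As $v$ is monotone in $[x_1,x_2]$, it is positive there too.
\end{proof}

\section{Shooting method}\label{sec:4}

In terms of $y=G_\ve(u')$, equation \eqref{eq:EL} reads
\[
y''=\frac{f}{2g_\ve(G_\ve^{-1}(y))},\qquad y'(0)=y'(1)=0 .
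\]
For $\ve=0$ and constant $f$ this is the equation of \cite[Section 4.1]{Y}, and we integrate it in the same way.
We shoot from the lowest point of the graph in both directions.

\subsection{Time maps and symmetry}\label{sec:4.1}

Let $\ve\ge0$, and let $u$ be a non-constant solution of $({\rm P}_\ve)$.
Let $x_0\in(x_1,x_2)$ be its minimum point, and put
\[
D:=-u(x_0),\qquad A:=v(x_0)^2>0,\qquad \alpha_1:=-u'(0),\qquad \alpha_2:=u'(1).
\]
We use the index $i=1$ for the part over $[0,x_0]$ and $i=2$ for the part over $[x_0,1]$.
On each part, $p=|u'(x)|$ is a strictly monotone function of $x$ with range $[0,\alpha_i]$.
With $B$ from \eqref{eq:EL}, define
\begin{equation}\label{eq:w}
w_i(p):=A+(-1)^iBp-\theta\Big(\frac{p}{q_i}-1\Big)_+\qquad\text{for }p\ge0 .
\end{equation}

\begin{lemma}\label{lem:time}
On the $i$-th part we have $v^2=w_i(|u'|)$, and $\alpha_i$ is the only positive zero of $w_i$. Moreover,
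\begin{gather}
|x-x_0|=\int_0^{|u'(x)|}\frac{g_\ve(p)}{\sqrt{w_i(p)}}\,dp,\label{eq:tx}\\
D=\int_0^{q_i}\frac{p\,g_\ve(p)}{\sqrt{w_i(p)}}\,dp,\qquad
h=\int_{q_i}^{\alpha_i}\frac{p\,g_\ve(p)}{\sqrt{w_i(p)}}\,dp .\label{eq:ty}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:EL} by $u''$ gives $(v^2)'=fu''$. Integration from $x_0$ yields $v^2=w_i(|u'|)$.
Since $v(0)=v(1)=0$, we have $w_i(\alpha_i)=0$. There is no other positive zero, because $w_i$ is concave and $w_i(0)>0$.
Finally $u''=\sqrt{w_i(p)}/g_\ve(p)$, so the change of variables $p=|u'(x)|$ gives \eqref{eq:tx} and \eqref{eq:ty}.
\end{proof}

It is not clear how the second integral in \eqref{eq:ty} reacts to an increase of $w_i$, since the integrand decreases while $\alpha_i$ increases.
The following combination is monotone.

\begin{lemma}\label{lem:identity}
For $i=1,2$,
\begin{equation}\label{eq:identity}
AD+(A+\theta)h=5\int_0^{\alpha_i}p\,\big((1+p^2)^{-\frac94}+\ve\big)\sqrt{w_i(p)}\,dp .
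\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:w}, the function $w_i-pw_i'$ equals $A$ in $(0,q_i)$ and $A+\theta$ in $(q_i,\alpha_i)$.
Hence \eqref{eq:ty} gives
\[
AD+(A+\theta)h=\int_0^{\alpha_i}(w_i-pw_i')\frac{p\,g_\ve}{\sqrt{w_i}}\,dp
=-2\int_0^{\alpha_i}p^{\frac52}g_\ve\,\Big(\sqrt{\frac{w_i}{p}}\,\Big)'dp .
\]
We integrate by parts. The boundary term $p^2g_\ve\sqrt{w_i}$ vanishes at $0$ and at $\alpha_i$, and \eqref{eq:weight} yields \eqref{eq:identity}.
\end{proof}

\begin{proposition}\label{prop:sym}
For every $\ve\ge0$, all solutions of $({\rm P}_\ve)$ are symmetric. For a non-constant solution we have $B=0$, $q_1=q_2$ and $\alpha_1=\alpha_2$.
\end{proposition}

\begin{proof}
Let $u$ be non-constant, and suppose that $B>0$. By \eqref{eq:ty},
\begin{equation}\label{eq:depth}
\int_0^{q_1}\frac{p\,g_\ve(p)}{\sqrt{A-Bp}}\,dp=D=\int_0^{q_2}\frac{p\,g_\ve(p)}{\sqrt{A+Bp}}\,dp .
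\end{equation}
The left integrand is the larger one, so $q_1<q_2$. Consequently
\[
w_2(p)-w_1(p)=2Bp+\theta\Big[\Big(\frac p{q_1}-1\Big)_+-\Big(\frac p{q_2}-1\Big)_+\Big]>0\qquad\text{for }p>0,
\]
and in particular $\alpha_2>\alpha_1$.
The right-hand side of \eqref{eq:identity} is then strictly larger for $i=2$ than for $i=1$, whereas the left-hand side does not depend on $i$. This is a contradiction.
Exchanging the two indices rules out $B<0$.

Thus $B=0$, and \eqref{eq:depth} gives $q_1=q_2$. Hence $w_1=w_2$ and $\alpha_1=\alpha_2$.
By \eqref{eq:tx}, $x_0=\frac12$ and $u'$ is odd about $\frac12$.
\end{proof}

\subsection{The branch of symmetric solutions}\label{sec:4.2}

In this subsection $\ve=0$ and $\theta>0$ is fixed.
For $(\lambda,\alpha)\in(0,1)\times(0,\infty)$ we write
\[
q:=\lambda\alpha,\qquad \omega(p):=\min\Big\{1-\lambda,\ 1-\frac p\alpha\Big\},
\]
and we define
\begin{gather*}
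X_-:=\frac{G(q)}{\sqrt{1-\lambda}},\qquad X_+:=\int_q^\alpha\frac{g}{\sqrt\omega}\,dp,\qquad X:=X_-+X_+=\int_0^\alpha\frac{g}{\sqrt\omega}\,dp,\\
Y:=\int_q^\alpha\frac{p\,g}{\sqrt\omega}\,dp,\qquad Z:=\int_0^\alpha g\sqrt\omega\,dp=(1-\lambda)X_-+X_+-\frac Y\alpha .
\end{gather*}
The substitution $p=\alpha z$ shows that these are smooth functions of $(\lambda,\alpha)$.
Their partial derivatives, denoted by subscripts, are
\begin{align}
X_\lambda&=\frac{G(q)}{2(1-\lambda)^{\frac32}}>0,&
\alpha X_\alpha&=\frac{q\,g(q)}{\sqrt{1-\lambda}}+\int_q^\alpha\frac{(pg)'}{\sqrt\omega}\,dp,\label{eq:dX}\\
Y_\lambda&=-\frac{\alpha q\,g(q)}{\sqrt{1-\lambda}}<0,&
\alpha Y_\alpha&=\int_q^\alpha\frac{(p^2g)'}{\sqrt\omega}\,dp,\label{eq:dY}\\
Z_\lambda&=-\frac{X_-}{2},&
Z_\alpha&=\frac{Y}{2\alpha^2}.\label{eq:dZ}
\end{align}
For fixed $\alpha$, the function $\lambda\mapsto\lambda X^2$ has a positive derivative and maps $(0,1)$ onto $(0,\infty)$.
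Hence the equation
\begin{equation}\label{eq:lambda}
4\lambda X(\lambda,\alpha)^2=\theta
\end{equation}
has a unique solution $\lambda=\lambda(\alpha)$, which is smooth in $\alpha$.
Evaluating at $(\lambda(\alpha),\alpha)$, we set
\begin{equation}\label{eq:HE}
H(\alpha):=\frac{Y}{2X},\qquad E(\alpha):=4X(Z+\lambda X_+).
\end{equation}

\begin{proposition}\label{prop:branch}
The map $u\mapsto\alpha=u'(1)$ is a bijection from the set of non-constant solutions of \eqref{P} onto $\{\alpha>0\mid H(\alpha)=h\}$.
The solution $U_\alpha$ corresponding to $\alpha$ is the element of $\Msym$ determined by
\begin{equation}\label{eq:U}
x-\frac12=\frac1{2X}\int_0^{U_\alpha'(x)}\frac{g}{\sqrt\omega}\,dp\qquad\text{for }\frac12\le x\le1,
\end{equation}
where $\lambda=\lambda(\alpha)$. It satisfies $\E_\theta(U_\alpha)=E(\alpha)$.
\end{proposition}

\begin{proof}
Let $u$ be a non-constant solution. By Proposition~\ref{prop:sym} we may write $q=q_i$, $\alpha=\alpha_i$ and $w=w_i$. Put $\lambda:=q/\alpha$ and $C:=A+\theta$.
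The relation $w(\alpha)=0$ means that $\theta=\lambda C$, and so $w=C\omega$.
Now \eqref{eq:tx} at $x=1$ gives $\sqrt C=2X$. This yields \eqref{eq:lambda} and \eqref{eq:U}, and \eqref{eq:ty} gives $h=H(\alpha)$.
Furthermore,
\[
\W(u)=2\int_0^\alpha g\sqrt w\,dp=4XZ,\qquad \theta\,|\{u>0\}|=\theta\,\frac{X_+}{X}=4\lambda XX_+ .
\]

Conversely, let $H(\alpha)=h$. Put $C:=4X^2$ and define $u\in\Msym$ by \eqref{eq:U}.
Then $u\in C^2([0,1])$, $u'(1)=\alpha$ and $v=\sqrt{C\omega(|u'|)}$.
Since $h=Y/(2X)$, the function $u$ vanishes exactly where $|u'|=q$.
Differentiating $v^2=C\omega(|u'|)$ and using $C/\alpha=\theta/q$, we obtain \eqref{eq:EL} with $B=0$.
By Proposition~\ref{prop:EL}, $u$ solves \eqref{P}.
\end{proof}

\begin{lemma}\label{lem:limits}
We have $H(\alpha)\to0$ and $E(\alpha)\to0$ as $\alpha\downarrow0$. Also $H(\alpha)\to0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
Since $Y<\alpha X$, we have $H(\alpha)<\alpha/2$.
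From $g\le1$ we get $Z\le\alpha$, $X_+\le2\alpha$ and $X\le2\alpha/\sqrt{1-\lambda}$.
By \eqref{eq:lambda}, the last bound forces $\lambda(\alpha)\to1$ as $\alpha\downarrow0$.
Thus $X=\sqrt{\theta/(4\lambda)}$ stays bounded, and $E(\alpha)\le12\alpha X\to0$.
Finally, $g(p)\le p^{-5/2}$ gives
\[
Y\le\int_q^\alpha\frac{dp}{p^{\frac32}\sqrt{1-p/\alpha}}=2\sqrt{\frac1q-\frac1\alpha}\le\frac{2}{\sqrt{\lambda\alpha}} .
\]
Hence $\sqrt\theta\,H(\alpha)=\sqrt\lambda\,Y\le2/\sqrt\alpha$.
\end{proof}

In particular, $H$ is not monotone. It is monotone for moderate slopes, however.

\begin{proposition}\label{prop:mono}
For $0<\alpha\le2$ we have $H'(\alpha)>0$ and $E'(\alpha)>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{The height.}
Put $S:=\lambda X_\lambda+\frac12X>0$ and $R:=\lambda Y_\lambda+\frac12Y$.
Differentiation of \eqref{eq:lambda} gives $\lambda'/\lambda=-X_\alpha/S$.
Since $\sqrt\theta\,H=\sqrt\lambda\,Y$, it follows that
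\begin{equation}\label{eq:H1}
\sqrt\theta\,H'(\alpha)=\frac{\sqrt\lambda}{S}\,\big(SY_\alpha-RX_\alpha\big).
\end{equation}
In $(q,\alpha)$ we have $\omega=1-p/\alpha$. By \eqref{eq:dX}, \eqref{eq:dY} and an integration by parts,
\begin{align*}
\alpha X_\alpha-Y_\alpha&=\frac{q\,g(q)}{\sqrt{1-\lambda}}+\int_q^\alpha\frac{(pg\omega)'}{\sqrt\omega}\,dp\\
&=\frac{q\,g(q)}{\sqrt{1-\lambda}}-q\,g(q)\sqrt{1-\lambda}-\frac{Y}{2\alpha}=-\frac R\alpha .
\end{align*}
We use this to eliminate $X_\alpha$ and find
\begin{equation}\label{eq:H2}
SY_\alpha-RX_\alpha=\Big(S-\frac R\alpha\Big)Y_\alpha+\frac{R^2}{\alpha^2}.
\end{equation}
Here
\[
S-\frac R\alpha=\lambda\Big(X_\lambda-\frac{Y_\lambda}{\alpha}\Big)+\frac12\Big(X-\frac Y\alpha\Big)>0 .
\]
Moreover $(p^2g)'=\frac12p(4-p^2)(1+p^2)^{-9/4}$, so \eqref{eq:dY} shows that $Y_\alpha>0$ for $\alpha\le2$.
Now \eqref{eq:H1} and \eqref{eq:H2} give $H'(\alpha)>0$.

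\textbf{Step 2.} \textit{The energy.}
Let $C(\alpha):=4X^2=\theta/\lambda(\alpha)$, so that $Y=\sqrt C\,H$.
Since $Z+\lambda X_+=2Z+Y/\alpha-(1-\lambda)X$, we can write
\[
E=4\sqrt C\,Z+\frac{2CH}{\alpha}-C+\theta .
\]
We differentiate, using $\lambda'=-\lambda C'/C$ and \eqref{eq:dZ}:
\[
E'=C'\Big[\frac{2}{\sqrt C}\Big(Z+\lambda X_-+\frac Y\alpha\Big)-1\Big]+\frac{2}{\alpha^2}\Big[\sqrt C\,Y-CH\Big]+\frac{2C}{\alpha}H' .
\]
The first bracket vanishes because $Z+\lambda X_-+Y/\alpha=X=\sqrt C/2$, and the second vanishes as well.
Hence $E'=2CH'/\alpha$, and Step 1 applies.
\end{proof}

The rest of the branch contains no minimizers.

\begin{proposition}\label{prop:steep}
For $\alpha\ge2$ we have $E(\alpha)>m_\theta$.
\end{proposition}

\begin{proof}
\textbf{Case I.} \textit{If $\lambda\le\frac12$, then $E>\theta$.}
Indeed, \eqref{eq:lambda} and \eqref{eq:HE} give
\begin{equation}\label{eq:Etheta}
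E-\theta=4X(Z-\lambda X_-),
\end{equation}
and $Z>\int_0^qg\sqrt\omega\,dp=(1-\lambda)X_-\ge\lambda X_-$.

\textbf{Case II.} \textit{If $\lambda>\frac12$, then $E>c_0^2$.}
Put $\delta:=1-\lambda\in(0,\frac12)$ and $N:=\alpha g(\alpha)$.
In the integrals over $(q,\alpha)$ we substitute $p=\alpha(1-\delta s^2)$, and we write $\gamma(s):=g(\alpha(1-\delta s^2))$. Then
\begin{gather*}
G(q)=G(\alpha)-2\alpha\delta\int_0^1s\gamma\,ds,\qquad X_+=2\alpha\sqrt\delta\int_0^1\gamma\,ds,\\
Z=\sqrt\delta\,G(q)+2\alpha\delta^{\frac32}\int_0^1s^2\gamma\,ds .
\end{gather*}
It follows that
\begin{equation}\label{eq:product}
E=4\,\big(\sqrt\delta X\big)\,\frac{Z+\lambda X_+}{\sqrt\delta}=4\big(G(\alpha)+\xi\big)\big(G(\alpha)+\eta\big),
\end{equation}
where
\[
\xi:=2\alpha\delta\int_0^1(1-s)\gamma\,ds,\qquad
\eta:=2\alpha\int_0^1\big(1-\delta-\delta s(1-s)\big)\gamma\,ds .
\]

We first bound $\xi$ and $\eta$ from below.
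We have $q>1$, and $g$ is convex on $[1,\infty)$ because $g''=\frac54(7p^2-2)(1+p^2)^{-13/4}$.
Also $-\alpha g'(\alpha)/g(\alpha)=5\alpha^2/(2+2\alpha^2)\ge2$.
The tangent line at $\alpha$ therefore gives $\gamma(s)\ge g(\alpha)(1+2\delta s^2)$.
The weights in $\xi$ and $\eta$ are non-negative, so
\[
\xi\ge N\Big(\delta+\frac{\delta^2}{3}\Big),\qquad \eta\ge N\Big(2-\delta-\frac{23}{15}\delta^2\Big)>0 .
\]
Since $\delta<\frac12$, we deduce that
\begin{equation}\label{eq:xieta}
\xi+\eta\ge N\Big(2-\frac65\delta^2\Big),\qquad
\xi\eta\ge N^2\delta\Big(2-\frac\delta3-\frac{28}{15}\delta^2-\frac{23}{45}\delta^3\Big)\ge\frac54N^2\delta .
\end{equation}

Next we estimate $G(\alpha)$ and $T:=\frac{c_0}{2}-G(\alpha)=\int_\alpha^\infty g\,dp$.
Because $\alpha\ge2$ and $5^3>(10/3)^4$,
\begin{equation}\label{eq:Glow}
G(\alpha)\ge\int_0^\alpha\frac{dp}{(1+p^2)^{\frac32}}=(1+\alpha^2)^{\frac34}N\ge\frac{10}{3}N .
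\end{equation}
The derivative of $-\frac23p^{-1}(1+p^2)^{-1/4}$ is $(1+\frac23p^{-2})g(p)\ge g(p)$, whence
\begin{equation}\label{eq:Tup}
T\le\frac{2}{3\alpha(1+\alpha^2)^{\frac14}}=\frac23\cdot\frac{1+\alpha^2}{\alpha^2}\,N\le\frac56N .
\end{equation}

We combine \eqref{eq:product}--\eqref{eq:Tup}, noting that $\frac13-\frac65\delta^2>0$:
\begin{align*}
\frac{E-c_0^2}{4}&=G(\alpha)(\xi+\eta-2T)+\xi\eta-T^2\\
&\ge N^2\Big[\frac{10}{3}\Big(\frac13-\frac65\delta^2\Big)+\frac54\delta-\frac{25}{36}\Big]
=N^2\Big[\frac5{12}+\frac54\delta-4\delta^2\Big].
\end{align*}
The last bracket is concave in $\delta$. It equals $\frac5{12}$ at $\delta=0$ and $\frac1{24}$ at $\delta=\frac12$, so it is positive.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:4.3}

By Lemma~\ref{lem:limits} and Propositions~\ref{prop:mono} and \ref{prop:steep}, there is $\alpha_*=\alpha_*(\theta)\in(0,2)$ such that
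\begin{equation}\label{eq:astar}
E<m_\theta\ \text{ in }(0,\alpha_*),\qquad E(\alpha_*)=m_\theta,\qquad E>m_\theta\ \text{ in }(\alpha_*,\infty).
\end{equation}
We define
\begin{equation}\label{eq:hstar}
h_*(\theta):=H(\alpha_*),\qquad \hc(\theta):=\max_{\alpha>0}H(\alpha).
\end{equation}
The maximum exists by Lemma~\ref{lem:limits}.
Note that $H$ is an increasing bijection from $(0,\alpha_*]$ onto $(0,h_*(\theta)]$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Convexity and symmetry were shown in Lemma~\ref{lem:convex} and Proposition~\ref{prop:sym}.
Proposition~\ref{prop:mono} gives $\hc(\theta)\ge H(2)>h_*(\theta)$.
The function $H$ is continuous and positive, and it tends to zero at both ends of $(0,\infty)$.
So it takes every value in $(0,\hc(\theta))$ at least twice, takes the value $\hc(\theta)$, and takes no larger value.
Proposition~\ref{prop:branch} now gives the claim.
\end{proof}

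\begin{proof}[Proof of Theorem~\ref{thm:1}]
We write $m=m(\theta,h)$ and $h_*=h_*(\theta)$. Recall from Lemma~\ref{lem:known} that $m\le m_\theta$.

\textbf{Step 1.} \textit{The two infima agree, and $m$ is attained if $m<c_0^2$.}
For $\ve>0$ let $u_\ve$ minimize $\E_{\theta,\ve}$ in $M_h$ (Lemma~\ref{lem:lsc}).
It solves $({\rm P}_\ve)$, so it is symmetric by Proposition~\ref{prop:sym}.
For every $u\in M_h$,
\[
m\le\E_\theta(u_\ve)\le\E_{\theta,\ve}(u_\ve)\le\E_{\theta,\ve}(u)\to\E_\theta(u)\qquad\text{as }\ve\downarrow0 .
\]
Hence $\E_\theta(u_\ve)\to m$, and the infimum over $\Msym$ equals $m$.
If $m<c_0^2$, Lemma~\ref{lem:known}(i) bounds $\|u_\ve'\|_{L^\infty}$ uniformly for small $\ve$. The bound on $\W(u_\ve)$ then controls $\|u_\ve\|_{H^2}$.
By Lemma~\ref{lem:lsc}, a weak limit along a sequence $\ve\downarrow0$ solves \eqref{M}.

\textbf{Step 2.} \textit{Uniqueness.}
A non-constant solution of \eqref{M} solves \eqref{P}. So it equals $U_\alpha$ for some $\alpha$ with $H(\alpha)=h$ and $E(\alpha)=m\le m_\theta$.
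By \eqref{eq:astar} we have $\alpha\le\alpha_*$. Therefore $h\le h_*$, and $\alpha$ is determined by $h$.
This solution is symmetric and strictly convex, and $|U_\alpha'|\le\alpha_*<2$.

\textbf{Step 3.} \textit{We have $m<m_\theta$ if and only if $h<h_*$.}
If $h<h_*$, then $h=H(\alpha)$ for some $\alpha<\alpha_*$, and $m\le E(\alpha)<m_\theta$.
Conversely, let $m<m_\theta$. By Step 1 there is a minimizer, and it is not constant because $m<\theta$.
Its parameter satisfies $E(\alpha)<m_\theta$, so $\alpha<\alpha_*$ and $h<h_*$.

\textbf{Step 4.} \textit{Conclusion.}
The constant $h$ has energy $\theta$, so it solves \eqref{M} if and only if $m=\theta$.
For $h<h_*$, Steps 1--3 give (i).
For $h\ge h_*$ we have $m=m_\theta$, and hence the constant is a solution exactly when $\theta\le c_0^2$.
If $h=h_*$, then $U_{\alpha_*}$ has energy $m_\theta$, and by Step 2 it is the only non-constant solution.
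If $h>h_*$, Step 2 excludes non-constant solutions.
This proves (ii) and (iii).
\end{proof}

\begin{remark}
By \eqref{eq:EL}, every non-constant solution of \eqref{P} has a third derivative of bounded variation, which jumps at the two zeros. So it does not belong to $C^3(0,1)$.
For minimizers in $\Msym$ this loss of regularity was observed in \cite{Mu26}.
\end{remark}

\section{Application to the critical heights}\label{sec:5}

We finally describe how the two thresholds depend on $\theta$. Set
\[
\lambda_0:=\frac{\sqrt{33}-1}{8},\qquad
\sigma_*:=\frac{(2+\lambda_0)(1-\lambda_0)^{\frac32}}{6\sqrt{\lambda_0}\,(2-\lambda_0)^2},\qquad
\tau_*:=\max_{q>0}\frac q2\big(c_0^2-4G(q)^2\big).
\]
The maximum exists because $\frac{c_0}{2}-G(q)=O(q^{-3/2})$ as $q\to\infty$.
For orientation, $\sigma_*\approx0.074$ and $\tau_*\approx1.87$.

\begin{theorem}\label{thm:3}
{\rm(i)} The function $h_*$ is continuous. It is strictly increasing on $(0,c_0^2]$ and strictly decreasing on $[c_0^2,\infty)$.

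{\rm(ii)} We have $\theta h_*(\theta)<\tau_*$ for all $\theta>0$, and
\[
\lim_{\theta\to\infty}\theta\,h_*(\theta)=\tau_*,\qquad \lim_{\theta\downarrow0}\frac{h_*(\theta)}{\sqrt\theta}=\sigma_* .
\]

{\rm(iii)} We have $\hc(\theta)<2/c_0$ for all $\theta>0$, and $\hc(\theta)\to2/c_0$ as $\theta\downarrow0$.
\end{theorem}

\begin{proof}
For given $\theta$, let $u_\theta$ be the non-constant solution of \eqref{M} at $h=h_*(\theta)$.
We use repeatedly that $h<h_*(\theta)$ if and only if $m(\theta,h)<m_\theta$.

(i) The functions $E$ and $H$ are smooth in $(\theta,\alpha)$, and $E'(\alpha_*)>0$. So continuity follows from \eqref{eq:astar} and the implicit function theorem.
If $\theta_1<\theta_2\le c_0^2$, then
\[
\E_{\theta_2}(u_{\theta_1})=\theta_1+(\theta_2-\theta_1)\,|\{u_{\theta_1}>0\}|<\theta_2,
\]
and hence $h_*(\theta_1)<h_*(\theta_2)$.
If $c_0^2\le\theta_1<\theta_2$, then $\E_{\theta_1}(u_{\theta_2})<\E_{\theta_2}(u_{\theta_2})=c_0^2$, and hence $h_*(\theta_2)<h_*(\theta_1)$.

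(ii) Since $|u_\theta'|<\alpha_*$ in $(0,1)$, we have $|\{u_\theta>0\}|>2h_*(\theta)/\alpha_*$. Together with Lemma~\ref{lem:known}(i) this gives
\begin{equation}\label{eq:last}
4G(\alpha_*)^2+\frac{2\theta h_*(\theta)}{\alpha_*}<m_\theta\le c_0^2 ,
\end{equation}
so $\theta h_*(\theta)<\tau_*$.
Next let $0<\tau<\tau_*$, and let $q$ attain the maximum defining $\tau_*$.
For $h=\tau/\theta$, the right-hand side of \eqref{eq:comp} tends to $4G(q)^2+2\tau/q<c_0^2$ as $\theta\to\infty$.
Hence $\tau/\theta<h_*(\theta)$ for large $\theta$, which proves the first limit.

Now let $\theta\downarrow0$. By \eqref{eq:last}, $\alpha=\alpha_*(\theta)$ tends to zero, so $g\to1$ uniformly on $[0,\alpha]$.
Write $a\sim b$ if $a/b\to1$, and let $\lambda=\lambda(\alpha)$. Then
\begin{gather*}
X_-\sim\frac{\alpha\lambda}{\sqrt{1-\lambda}},\qquad X\sim\frac{\alpha(2-\lambda)}{\sqrt{1-\lambda}},\\
Y\sim\frac23\alpha^2(2+\lambda)\sqrt{1-\lambda},\qquad Z\sim\frac13\alpha(2+\lambda)\sqrt{1-\lambda}.
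\end{gather*}
Since $E(\alpha)=\theta$, \eqref{eq:Etheta} gives $Z=\lambda X_-$.
Thus $(2+\lambda)(1-\lambda)\sim3\lambda^2$, and so $\lambda\to\lambda_0$.
It follows that $h_*(\theta)/\sqrt\theta=Y/(4\sqrt\lambda X^2)\to\sigma_*$.

(iii) The functions $X$ and $Y$ extend continuously to $\lambda=0$, and
\[
H_0(\alpha):=\frac{Y(0,\alpha)}{2X(0,\alpha)}
=\frac{\int_0^\alpha p\,g(p)(\alpha-p)^{-1/2}\,dp}{2\int_0^\alpha g(p)(\alpha-p)^{-1/2}\,dp}
\]
is the height function of the cone obstacle problem.
It is proved in \cite[Section 4.1]{Y} that $H_0$ is strictly increasing on $(0,\infty)$ and tends to $2/c_0$ as $\alpha\to\infty$.
Since $X_\lambda>0>Y_\lambda$, we have $H<H_0<2/c_0$, and hence $\hc(\theta)<2/c_0$.
For fixed $\alpha$, \eqref{eq:lambda} gives $\lambda(\alpha)\le\theta/(4X(0,\alpha)^2)$, so $H(\alpha)\to H_0(\alpha)$ as $\theta\downarrow0$.
Therefore $\liminf_{\theta\downarrow0}\hc(\theta)\ge\sup H_0=2/c_0$.
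\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
H.~W. Alt and L.~A. Caffarelli,
\emph{Existence and regularity for a minimum problem with free boundary},
J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{DD}
A.~Dall'Acqua and K.~Deckelnick,
\emph{An obstacle problem for elastic graphs},
SIAM J. Math. Anal. 50 (2018), 119--137.

\bibitem{DMOY}
A.~Dall'Acqua, M.~M\"uller, S.~Okabe and K.~Yoshizawa,
\emph{An obstacle problem for the $p$-elastic energy},
Calc. Var. Partial Differential Equations 63 (2024); arXiv:2202.09893.

\bibitem{DG}
K.~Deckelnick and H.-Ch. Grunau,
\emph{Boundary value problems for the one-dimensional Willmore equation},
Calc. Var. Partial Differential Equations 30 (2007), 293--314.

\bibitem{DKV}
S.~Dipierro, A.~Karakhanyan and E.~Valdinoci,
\emph{A free boundary problem driven by the biharmonic operator},
Pure Appl. Anal. 2 (2020), 875--942.

\bibitem{GM}
H.-Ch. Grunau and M.~M\"uller,
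\emph{Global minimizers for a two-sided biharmonic Alt--Caffarelli problem},
preprint (2026), arXiv:2601.10297.

\bibitem{Miura}
T.~Miura,
\emph{Polar tangential angles and free elasticae},
Math. Eng. 3 (2021); arXiv:2004.06497.

\bibitem{Mu19}
M.~M\"uller,
\emph{An obstacle problem for elastic curves: existence results},
Interfaces Free Bound. 21 (2019), 87--129.

\bibitem{Mu21}
M.~M\"uller,
\emph{The elastic flow with obstacles: small obstacle results},
Appl. Math. Optim. 84 (2021), S355--S402.

\bibitem{Mu22}
M.~M\"uller,
\emph{The biharmonic Alt--Caffarelli problem in 2D},
Ann. Mat. Pura Appl. 201 (2022), 1753--1799.

\bibitem{Mu26}
M.~M\"uller,
\emph{An Alt--Caffarelli problem for elastic graphs},
preprint (2026), arXiv:2610.34447.

\bibitem{Y}
K.~Yoshizawa,
\emph{A remark on elastic graphs with the symmetric cone obstacle},
SIAM J. Math. Anal. 53 (2021), 1857--1885; arXiv:2208.04538.

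\end{thebibliography}

\end{document}
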